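# One Observation per Period Identifies Spherical Autoregressive Models for Distributional and Compositional Time Series

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Autoregressive models for time series of distributions are usually fitted by first estimating each distribution. This requires a diverging number of observations per period and is subject to the curse of dimensionality. We show that one observation per period suffices. In the spherical autoregressive model based on the Fisher–Rao metric, the law of a sequence of single draws determines the coefficients, the Fréchet mean and the entire innovation distribution. This holds in every dimension, without smoothness, lower bounds on the densities or parametric assumptions. It covers every nonzero coefficient at order one, and all coefficients outside an explicit null set at higher orders. For independent distributions, no fixed number of draws suffices. We estimate the coefficients at the rate $n^{-1/2+o(1)}$, estimate the other components strongly consistently, and obtain asymptotically optimal predictions. We also show that no polynomial rate is attainable uniformly for the Fréchet mean. The proofs continue lagged moments analytically to lag zero, which is made possible by a sharp inequality for characteristic functions on the positive part of the Hilbert sphere. Identification from single draws holds for Wasserstein autoregression as well.

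KEY WORDS: Distributional Data, Compositional Data, Hilbert Sphere, Fisher–Rao Metric, Hidden Markov Models, Nonparametric Identification, Sparse Sampling.

## 1. Introduction

The elements of a distributional time series are rarely observed. What is recorded in period $t$ is a sample from a latent density $f_t$ or, for a compositional time series, a vector of counts. Zhu and Müller (2024) treat both data types by mapping $f_t$ to the point $\sqrt{f_t}$ on a sphere. Their spherical autoregressive (SAR) model is an autoregression for the rotations that carry the Fréchet mean to these points, and it applies to distributions of any dimension. Related models have been developed in Wasserstein space (Zhang et al., 2022; Chen et al., 2023) and on manifolds (Abuqrais and Pigoli, 2026).

To fit the SAR model, Zhu and Müller require smooth densities that are bounded away from zero. With $n$ periods, each density must be estimated with error $o(n^{-1/2})$. The sample size per period must therefore grow faster than $n$, and they point out that the curse of dimensionality enters at this step. We ask how many observations per period are actually needed.

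For independent distributions this number must diverge. A mixture of $m$ unrestricted distributions can require $2m-1$ draws per unit for identification (Vandermeulen and Scott, 2019). The Wasserstein barycenter is not identified from a bounded number of draws (Peng et al., 2026), and consistent methods based on empirical measures let the sample sizes grow (Zhou and Müller, 2024). A single draw reveals only the average density.

We prove that in the SAR model the answer is one. Even a binary sequence determines the unknown distribution of the continuous innovations that drive it.

Serial dependence is known to help identification in other settings. These include hidden Markov models with finitely many states (Allman et al., 2009; Gassiat et al., 2016) and, closest to our work, Euclidean Markov chains observed with independent additive noise (Gassiat et al., 2020). For continuous states, Hu and Shum (2012) assume that certain conditional expectation operators are injective, which cannot hold for finitely many categorical observations. Sparsely observed functional time series (Rubín and Panaretos, 2020) provide noisy linear measurements of the state. In our problem the state may be infinite-dimensional, it enters nonlinearly, and the observation may be a single bit.

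The main difficulty is that a moment such as $E(\int\varphi f_t)^2$ seems to require two draws from the same $f_t$. Our approach is to recover it from moments at positive lags. Using lagged covariances to remove measurement error is a classical idea for linear observations (Pagano, 1974; Bathia et al., 2010). Here moments of all orders are needed, and each is an infinite sum of exponentials in the lag, as in the Appell expansions of functions of linear processes (Avram and Taqqu, 1987). These sums can be continued to lag zero if a characteristic function has no zeros in the ball of radius two. We show that nonnegativity of $\sqrt{f_t}$ guarantees this, with exactly the radius required.

Section 2 presents this inequality and Section 3 the identification results. Section 4 treats estimation and prediction. Binary compositions and Wasserstein autoregression are considered in Section 5, and open questions in Section 6. Proofs are in the Appendix.

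## 2. Rotations and a Positivity Inequality

Let $\Omega$ be a standard Borel space with a $\sigma$-finite measure $\nu$. Examples are $\mathbb R^D$ for distributional data and a finite set for compositional data. Passing to an equivalent measure does not change the geometry, so we take $\nu$ to be a probability measure. Let $\mathcal S$ be the unit sphere of $\mathcal H=L^2(\nu)$, with distance $d(x,y)=\arccos\langle x,y\rangle$, and let $\mathcal S_+$ consist of its nonnegative elements.

For $\mu,x\in\mathcal S_+$ put $\theta=d(x,\mu)\le\pi/2$ and
$$\operatorname{Log}_\mu x=\frac{\theta}{\sin\theta}\,x-(\theta\cot\theta)\,\mu\ \in\ \mathcal H_\mu:=\{v:\langle v,\mu\rangle=0\}.$$
For $v\in\mathcal H_\mu$, the skew-symmetric operator $L_v=\langle\mu,\cdot\rangle v-\langle v,\cdot\rangle\mu$ has norm $\|v\|$, and we write $\operatorname{Exp}_\mu v=e^{L_v}\mu$. The spherical difference $x\ominus\mu$ of Zhu and Müller is $L_v$ with $v=\operatorname{Log}_\mu x$.

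The expectation of a function $\varphi$ with $|\varphi|\le1$ under the density represented by $v$ is
$$G_\varphi(v)=\int\varphi\,(\operatorname{Exp}_\mu v)^2\,d\nu .$$
By Duhamel's formula, a $k$th derivative of $e^{L_v}$ is a sum of $k!$ integrals over a simplex of volume $1/k!$. The integrands are products of rotations and of the operators $L_{u^i}$, where $u^1,\dots,u^k$ are the directions of differentiation. Leibniz's rule then gives
$$|\partial_{u^1}\cdots\partial_{u^k}G_\varphi(v)|\le2^k\|u^1\|\cdots\|u^k\|.\tag{1}$$
In this sense $G_\varphi$ contains only frequencies of norm at most two.

Let $x$ be a random element of $\mathcal S_+$ with $E\operatorname{Log}_\mu x=0$. Then $E(\theta x/\sin\theta)=E(\theta\cot\theta)\mu$, so $E(\theta\cot\theta)>0$. The tangent line inequality for the convex function $\arccos^2$ yields
$$Ed^2(x,y)-Ed^2(x,\mu)\ge E(\theta\cot\theta)\,\|y-\mu\|^2,\qquad y\in\mathcal S.\tag{2}$$
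Thus $\mu$ is the unique Fréchet mean. Conversely, if $\mu\in\mathcal S$ is a Fréchet mean, then so is $|\mu|$. The first-order condition holds at $|\mu|$, and (2) shows that $\mu=|\mu|$.

**Theorem 1.** *Let $x$ be a random element of $\mathcal S_+$ with Fréchet mean $\mu$, and let $V=\operatorname{Log}_\mu x$. Then*
$$E\cos\langle\eta,V\rangle\ge0\qquad\text{for all }\eta\in\mathcal H_\mu\text{ with }\|\eta\|\le2 .$$
*Equality holds if and only if $\|\eta\|=2$ and $V=\pm\pi\eta/8$ almost surely.*

Equality is attained by two equally likely densities with disjoint supports, so the radius cannot be increased.

## 3. Identification of Spherical Autoregressive Models

A SAR($p$) model is a stationary sequence $x_t=\sqrt{f_t}\in\mathcal S_+$ for which $V_t=\operatorname{Log}_\mu x_t$ satisfies
$$V_t=\alpha_1V_{t-1}+\cdots+\alpha_pV_{t-p}+\varepsilon_t,\qquad t\in\mathbb Z.\tag{3}$$
Here $\mu\in\mathcal S_+$, and the $\varepsilon_t\in\mathcal H_\mu$ are i.i.d., centered and not almost surely zero. The roots $z_1,\dots,z_p$ of $z^p-\alpha_1z^{p-1}-\cdots-\alpha_p$ lie in the open unit disc. It follows that $V_t=\sum_{j\ge0}\psi_j\varepsilon_{t-j}$ with summable $\psi_j$, and that $\mu$ is the Fréchet mean.

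Applying $v\mapsto L_v$ to (3) gives the SAR equation of Zhu and Müller. Examples are obtained from any $\mu$ and any innovations with $|\varepsilon_t|\sum_j|\psi_j|\le\pi\mu/4$ pointwise.

The observations $Z_t\in\Omega$ are conditionally independent given the latent sequence, and $Z_t$ has density $f_t$. If more draws are available, the positive results below apply by retaining one per period.

We call $\alpha$ *non-resonant* if its roots are nonzero and
$$z_1^{k_1}\cdots z_p^{k_p}\ne1\qquad\text{for all }k\in\mathbb Z^p\setminus\{0\}.$$
For $p=1$ this means $\alpha\ne0$. For general $p$ it excludes a Lebesgue null set, since each equality is a nontrivial analytic condition on $\alpha$ wherever the roots are simple and nonzero. Our main result is the following.

**Theorem 2.** *Consider a SAR($p$) model with non-resonant coefficients. Suppose that a second SAR($p$) model, with arbitrary coefficients, induces the same law of $(Z_t)$. Then the two models have the same coefficients, the same Fréchet mean and the same innovation distribution.*

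Both dependence and nonnegativity are needed. Take two categories and $x_t=(\cos\omega_t,\sin\omega_t)$. If $\alpha=0$, then $N$ draws per period reveal only $N$ moments of $\cos^2\omega_t$, and these do not determine $E\omega_t$. Next, drop the requirement $x_t\in\mathcal S_+$ and let $\omega_t-\pi/4$ be an AR(1) sequence with equally likely innovations $\pm\pi/4$. Then the $Z_t$ are fair coin tosses for every $\alpha$, although for small $|\alpha|$ the sequence barely leaves $\mathcal S_+$.

The next result describes the mechanism. For functions $|\varphi_i|\le1$ and gaps $g\in\{0,1,\dots\}^k$, let
$$M(g)=E\prod_{i=1}^k\int\varphi_if_{t_i}\,d\nu,\qquad t_i=g_1+\cdots+g_i .$$
These moments determine the law of $(f_t)$. If all gaps are positive, then $M(g)=E\prod_i\varphi_i(Z_{t_i})$ is observable. Zero gaps correspond to repeated draws within a period.

**Theorem 3.** *There are classes $\Theta_1\subset\Theta_2\subset\cdots$ of SAR($p$) models, whose union contains every model with $\alpha\neq0$, with the following property. Let $\alpha$ be non-resonant, $j,k\ge1$ and $\Delta>0$. Then there are a neighborhood of $\alpha$ and finitely many weights $c_h$, $h\in\{1,2,\dots\}^k$, such that*
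$$\Big|M(g)-\sum_hc_hM(g+h)\Big|\le\Delta$$
*for all $g$, all $\varphi_1,\dots,\varphi_k$ and all models in $\Theta_j$ with coefficients in this neighborhood.*

The weights depend only on $\alpha,j,k$ and $\Delta$. The classes are defined in Appendix A.2. Whatever the sample space, $\Theta_2$ contains all models whose Fréchet variance is below a constant that depends only on $p$.

## 4. Estimation and Prediction

In this section we observe $Z_1,\dots,Z_n$ from a SAR($p$) model with non-resonant coefficients. We assume that $p$ and a bound $\rho<1$ on $\max_i|z_i|$ are known.

### 4.1 Estimation

Fix increasingly fine finite partitions $\mathcal P_j$ that generate the $\sigma$-field of $\Omega$. Let $\Phi$ consist of the constant $1$ and the indicators of their cells. Consider the sequences
$$\gamma(h)=E\{W\varphi(Z_h)\},\qquad W=\varphi_1(Z_{-1})\cdots\varphi_k(Z_{-k}),\qquad\varphi,\varphi_i\in\Phi,\quad h\ge0.\tag{4}$$
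List them as $\gamma_1,\gamma_2,\dots$, with repetitions allowed, so that $\gamma_l$ has $k\le l$. Let $\hat\gamma_l(h)$ be the corresponding sample averages.

We use approximate Yule–Walker equations that involve all products of roots up to a given degree. For a coefficient vector $\beta$ with roots $z(\beta)$, define in multi-index notation
$$Q_{m,\beta}(w)=\prod_{\kappa\ge0,\ |\kappa|\le m}\{w-z(\beta)^\kappa\}.$$
This polynomial has degree $r_m=\binom{m+p}{p}$. Let $\mathsf S$ be the shift $h\mapsto h+1$, and put
$$h_m=\Big\lceil\frac{\log n}{2(m+1)\log(1/\rho)}\Big\rceil,\qquad\tau_n=n^{-1/2}e^{\sqrt{\log n}}.$$
Call $\beta$ *feasible* if its roots have modulus at most $\rho$ and
$$|Q_{m,\beta}(\mathsf S)\hat\gamma_l(h)|\le\tau_n$$
whenever $l\le\log n$, $r_m\le\log\log n$ and $h_m\le h<h_m+r_m$. Let $\hat\alpha$ minimize $|\beta_p|$ over the feasible vectors. Ties are broken lexicographically, and $\hat\alpha=0$ if no vector is feasible.

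**Theorem 4.** *Almost surely, $\|\hat\alpha-\alpha\|=O(n^{-1/2+a})$ for every $a>0$.*

The constants depend on the model, but the exponent does not depend on dimension or smoothness. Up to an arbitrarily small loss, it is the exponent that Zhu and Müller obtain from fully observed densities.

For the other components, let $x_t^{[j]}$ be the square root of the density obtained by averaging $f_t$ over the cells of $\mathcal P_j$, and let $Z_t^{[j]}$ be the cell containing $Z_t$. For a model $\vartheta$, let $\Lambda_j(\vartheta)$ be the law of $(x_t^{[j]},Z_t^{[j]})_{-j\le t\le0}$. We compare such laws in the 1-Wasserstein distance for the sum of the norm distances and the discrete distances.

Round $\hat\alpha$ and $\hat\gamma_l(0)$, $l\le\log n$, to multiples of $1/n$, so that all subsequent choices are measurable. Let $\mathcal C_{n,j}$ consist of the models in $\Theta_j$ that match each of these statistics within $n^{-1/4}$. Let $\hat\jmath$ be the largest $j\in[p,\log n]$ for which $\Lambda_j(\mathcal C_{n,j})$ is nonempty and has diameter at most $1/j$. Choose $\hat\Lambda\in\Lambda_{\hat\jmath}(\mathcal C_{n,\hat\jmath})$, with a fixed default if there is no such $j$.

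Let $\hat\mu$ be the Fréchet mean of $x_0^{[\hat\jmath]}$ under $\hat\Lambda$. Estimate the innovation distribution by the law under $\hat\Lambda$ of
$$\operatorname{Log}_{\hat\mu}x_0^{[\hat\jmath]}-\sum_{i=1}^p\hat\alpha_i\operatorname{Log}_{\hat\mu}x_{-i}^{[\hat\jmath]}.$$

**Theorem 5.** *Almost surely, $d(\hat\mu,\mu)\to0$, and the estimated innovation distribution converges weakly to the law of $\varepsilon_0$, where $\mathcal H$ carries the norm topology.*

### 4.2 Prediction

Compute $\hat\jmath$ and $\hat\Lambda$ from the first $\lfloor n/2\rfloor$ observations. Let $\hat\xi$ be the conditional Fréchet mean of $x_0^{[\hat\jmath]}$ given the preceding $\hat\jmath$ cells under $\hat\Lambda$, defined arbitrarily on patterns of probability zero. Applying $\hat\xi$ to the last $\hat\jmath$ observations gives a prediction $\hat x_{n+1}$.

**Corollary 1.** *With the infimum taken over all measurable $\mathcal S$-valued rules, including those that use the true model,*
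$$Ed^2(\hat x_{n+1},x_{n+1})-\inf_\xi Ed^2\{\xi(Z_1,\dots,Z_n),x_{n+1}\}\longrightarrow0 .$$

## 5. Applications

### 5.1 Binary compositions

Let $x_t=(\cos\omega_t,\sin\omega_t)$, where $\omega_t=\alpha\omega_{t-1}+e_t$ and $0<|\alpha|<1$. Suppose the $e_t$ are i.i.d. on the interval $I$ with center $(1-\alpha)\pi/4$ and half-length $(1-|\alpha|)\pi/4$, so that $\omega_t\in[0,\pi/2]$. By Theorem 2, one Bernoulli observation per period determines $\alpha$ and the law of $e_t$. Already in this case, the Fréchet mean is hard to estimate.

**Theorem 6.** *Suppose that $\alpha$ is known and that a fixed number $N$ of draws is observed in each period. There is a constant $C$ such that every sequence of estimators $\tilde\mu$ satisfies*
$$\sup\ \Pr\Big\{d(\tilde\mu,\mu)\ge\exp\Big(-\frac{C\log n}{\log\log n}\Big)\Big\}\ge\frac12-o(1).$$
*The supremum is over the densities of $e_t$ on $I$ that lie between $1/2$ and $3/2$ times the uniform density.*

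### 5.2 Wasserstein autoregression

Let $\mu_\oplus$ be a compactly supported distribution on $\mathbb R^D$. Let $V_t$ be the stationary solution of (3) in $L^2(\mu_\oplus;\mathbb R^D)$, with uniformly bounded innovations. Take the latent distribution at time $t$ to be the push-forward $(\mathrm{id}+V_t)_\#\mu_\oplus$. For $D=1$ and increasing maps $\mathrm{id}+V_t$, this is the model of Zhang et al. (2022) with bounded support.

**Theorem 7.** *Among these models with $\alpha\ne0$, of any order, the law of one draw per period determines the law of the latent sequence of distributions.*

In particular, the Wasserstein barycenter is identified whenever it is unique. This case is simpler than the spherical one, because polynomial moments of the latent distribution are polynomials in $V_t$.

## 6. Discussion

In an autoregressive distributional time series, neighboring periods can take the place of repeated sampling within a period. Large samples per period are not needed for identification, consistency or a nearly parametric rate for the coefficients. By Theorem 6, they remain necessary for uniform polynomial rates for the Fréchet mean.

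The results rely on the autoregressive equation with i.i.d. innovations. The estimators show what is attainable, and they are not designed for short series. Practical versions remain to be developed.

Several questions are left open. For $p\ge2$ we have not settled the spherical case with resonant coefficients, which include repeated roots and purely seasonal autoregressions. We do not know whether $a=0$ is attainable in Theorem 4, or whether the bound in Theorem 6 is sharp. We have not treated the differenced model DSAR of Zhu and Müller. Log-ratio models would need a different argument, since the frequency bound (1) fails for them.

## Appendix: Proofs

Throughout, $C$ denotes constants that may change from line to line.

### A.1 Proof of Theorem 1

For $|\theta|<\pi$ we have $\theta\cot\theta=1-\sum_{k\ge1}b_k\theta^{2k}$ with all $b_k>0$. Hence $\theta\cot\theta$ is strictly decreasing on $[0,\pi/2]$, and $v\mapsto\|v\|\cot\|v\|$ is strictly concave on the ball of radius $\pi/2$.

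Let $u\in\mathcal H_\mu$ be a unit vector. Write its pointwise absolute value as $|u|=m\mu+w$, where $w\in\mathcal H_\mu$, $0\le m\le1$ and $\|w\|^2=1-m^2$. Put $r=|\langle u,V\rangle|$ and $s=\langle w,V\rangle$. Since $V+(\theta\cot\theta)\mu$ is a nonnegative function and $\|V\|=\theta$,
$$-s\le m\,\theta\cot\theta-r,\qquad r\le\theta,\qquad|s|\le\theta\sqrt{1-m^2}.$$
We claim that
$$-s\le\frac\pi4\cos2r,\qquad\text{with equality only if }r=\theta=\frac\pi4.\tag{5}$$

*Case 1: $r\ge\pi/4$.* Here $-s\le\theta\cot\theta-r\le r\cot r-r$. On $[\pi/4,\pi/2]$ the last function is strictly concave, while $(\pi/4)\cos2r$ is convex. Both have value $0$ and slope $-\pi/2$ at $\pi/4$. This proves (5).

*Case 2: $r<\pi/4\le\theta$.* Here $-s\le m\pi/4-r\le\pi/4-r\le(\pi/4)\cos2r$, by concavity of the cosine. Equality throughout would force $m=1$ and hence $s=0$, whereas $\cos2r>0$.

*Case 3: $r\le\theta<\pi/4$.* Suppose that $-s\ge(\pi/4)\cos2r$. Then $\sqrt{1-m^2}>\cos2r$, so $m<\sin2r$ and $r>0$. It follows that
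$$-s\le(\sin2r)\,r\cot r-r=r\cos2r<\frac\pi4\cos2r,$$
a contradiction.

Since $Es=0$, (5) gives $E\cos2r\ge0$, with equality exactly when $V=\pm\pi u/4$ almost surely. For $0\le t<2$ we have $\cos tr\ge\cos2r$, with strict inequality at $r=\pi/4$. Thus $E\cos tr>0$. ∎

### A.2 Continuation in the lag

We use the following fact twice:
$$\text{if }\alpha\ne0,\text{ the support of }V_0\text{ contains three distinct collinear points.}\tag{6}$$
Indeed, $\psi_0=1$ and $\psi_j\ne0$ for some $j\ge1$. If $e\neq e'$ lie in the support of $\varepsilon_0$, the support of $V_0$ contains a translate of $\{0,1,\psi_j,1+\psi_j\}(e'-e)$.

Let $X_t=(V_t,\dots,V_{t-p+1})\in\mathcal H_\mu^p$, so that $\|X_t\|\le R:=\pi\sqrt p/2$. Matrices of size $p\times p$ act on $\mathcal H_\mu^p$ by combining coordinates. With $A$ the companion matrix of $\alpha$,
$$X_t=AX_{t-1}+(\varepsilon_t,0,\dots,0).$$
The vector $\Xi_h=X_h-A^hX_0$ is independent of $X_0$, and the transition operator satisfies $P^hK(y)=EK(A^hy+\Xi_h)$. We regard $G_\varphi$ as a function of the first coordinate of $y$.

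For $0<\delta\le1$ put $|u|_\delta=2\|u_1\|+\delta\|u\|$. Let $\mathcal B=\mathcal B_\delta$ be the Banach space of smooth functions $K:\mathcal H_\mu^p\to\mathbb C$ for which
$$|\partial_{u^1}\cdots\partial_{u^k}K(y)|\le c\,(1+\|y\|)\prod_{i=1}^k|u^i|_\delta\qquad\text{for all }k\ge0,\ y,\ u^i,$$
with the least such $c$ as norm. Define $\mathcal L$ in the same way, with $\delta\|u^i\|$ in place of $|u^i|_\delta$. It contains the continuous affine functions. By (1), Leibniz's rule and the formula for $P^h$,
$$\|G_\varphi K\|_{\mathcal B}\le\|K\|_{\mathcal L},\qquad\|P^hK\|_{\mathcal L}\le(1+2R)\|K\|_{\mathcal B}\quad\text{if }3\|A^h\|\le\delta.\tag{7}$$

The operators $\partial_u$ on $\mathcal B$ commute and have norm at most $|u|_\delta$. By Taylor's theorem, $\exp(\partial_u)$ is translation by $u$, so its norm is at most $1+\|u\|$. Extend $u\mapsto\partial_u$ complex-linearly and define
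$$T_B=E\exp(\partial_{BX_0}),\qquad B\in\mathbb C^{p\times p}.$$
This is an entire operator-valued function of $B$, and $T_0$ is the identity.

**Lemma 1.** *If $\alpha\ne0$, there is a $\delta$ such that $T_{sI}$ is invertible on $\mathcal B_\delta$ for all $s\in[0,1]$.*

*Proof.* By Theorem 1 and (6), $E\cos\langle\eta,V_0\rangle>0$ for $\|\eta\|\le2$. This function is weakly sequentially continuous on a weakly compact ball. It is therefore at least $2\delta R$ there, for some $\delta\in(0,1]$.

We follow Gelfand's proof of Wiener's lemma. An element of a commutative unital Banach algebra is invertible if no character vanishes on it (Rudin, 1991, Theorem 11.5). Let $\chi$ be a character of the closed unital algebra generated by the $\partial_u$. For all real $t$,
$$|\exp\{t\chi(\partial_u)\}|\le1+|t|\|u\|.$$
Hence $\chi(\partial_u)=\mathrm i\,b(u)$ for a real linear functional $b$ with $|b(u)|\le|u|_\delta$. By the Hahn–Banach theorem, $b(u)=\langle\eta,u_1\rangle+\langle\zeta,u\rangle$ with $\|\eta\|\le2$ and $\|\zeta\|\le\delta$. Therefore
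$$\operatorname{Re}\chi(T_{sI})=E\cos\{s\,b(X_0)\}\ge2\delta R-\delta R>0.\qquad∎$$

Let $U_j\subset\mathbb C^{p\times p}$ be the open $1/j$-neighborhood of the segment $\{sI:0\le s\le1\}$. Define $\Theta_j$ as the class of models for which there is a $\delta\in[1/j,1]$ such that $T_B$ is invertible on $\mathcal B_\delta$, with $\|T_B^{-1}\|\le j$, for all $B\in U_j$.

These classes increase. By Lemma 1 and continuity, their union contains every model with $\alpha\ne0$. Moreover, $EX_0=0$ gives $\|T_B-T_0\|\le C_pE\|V_0\|^2$ on $U_1$, which proves the assertion about $\Theta_2$ in Section 3.

For a model in $\Theta_j$, $K\in\mathcal B$ and $\|y\|\le R$, define
$$F_{K,y}(B)=\{\exp(\partial_{By})\,T_B^{-1}T_IK\}(0).$$
This function is holomorphic on $U_j$ and bounded by $C_{j,p}\|K\|_{\mathcal B}$. Stationarity and independence give $T_I=T_{A^h}\,E\exp(\partial_{\Xi_h})$. Hence
$$F_{K,y}(I)=K(y),\qquad F_{K,y}(A^h)=P^hK(y)\quad\text{if }A^h\in U_j.\tag{8}$$
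For any model, including those with $\alpha=0$, the same definition applies near $B=0$, and the second identity holds for large $h$.

Now let $F=\sum_kF_k$ be the expansion into homogeneous polynomials of a function holomorphic near $0$. If $\|A^h\|=O(\rho^h)$ with $\rho<1$, Cauchy's estimates give
$$\Big|F(A^h)-\sum_{k\le m}F_k(A^h)\Big|\le(C\rho^h)^{m+1},\qquad m\ge0,\ h\ge C.\tag{9}$$
For $h\ge p$, the sequence $F_k(A^h)$ is a linear combination of terms $h^a\lambda^h$, where $\lambda$ is a nonzero product of $k$ roots. A nontrivial finite combination of such terms with all $|\lambda|>r$ is never $O(r^h)$. Consequently the sequence $F(A^h)$, for large $h$, determines the total coefficient of each $h^a\lambda^h$. We say that $\lambda$ *occurs* in the sequence if one of its coefficients is nonzero.

If $\alpha$ is non-resonant, then $A=\sum_iz_i\Pi_i$ with spectral projections $\Pi_i$. In that case
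$$F_k(A^h)=\sum_{|\kappa|=k}a_\kappa(z^\kappa)^h\qquad\text{for all }h\ge0,\tag{10}$$
and the numbers $z^\kappa$ are distinct for distinct multi-indices.

**Lemma 2.** *Let $\alpha$ be non-resonant, let $A^h\in U_j$ for $h\ge h_0$, and let $\Delta>0$. There are finitely many complex weights $c_h$, $h\ge h_0$, and a neighborhood of $A$ such that*
$$\Big|F(I)-\sum_hc_hF(\tilde A^h)\Big|\le\Delta\sup_{U_j}|F|$$
*for all bounded holomorphic $F$ on $U_j$ and all $\tilde A$ in this neighborhood.*

*Proof.* Suppose that $F(A^h)=0$ for all $h\ge h_0$. Then all $a_\kappa$ vanish, and (10) at $h=0$ gives $F_k(I)=0$ for every $k$. Thus $F(sI)=0$ for small $s$, and $F(I)=0$ by analytic continuation along the segment.

By Montel's theorem, there is therefore an $h_1$ such that $|F(I)|\le(\Delta/2)\sup|F|$ whenever $F(A^h)=0$ for $h_0\le h\le h_1$. Extend evaluation at $I$ from this subspace to a functional of norm at most $\Delta/2$ on all bounded holomorphic functions. The extension differs from evaluation at $I$ by a linear combination of the evaluations at $A^{h_0},\dots,A^{h_1}$. This gives the bound $\Delta/2$ for $\tilde A=A$. Cauchy's estimates give the bound $\Delta$ for nearby $\tilde A$. ∎

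### A.3 Proof of Theorem 3

Choose $h_0\ge1$ and a neighborhood of $\alpha$ on which the companion matrices satisfy $3\|\tilde A^h\|\le1/j$ for all $h\ge h_0$. For $K\in\mathcal L$ put
$$K_g=P^{g_1}G_{\varphi_1}P^{g_2}G_{\varphi_2}\cdots P^{g_k}G_{\varphi_k}K,$$
where each $G_{\varphi_i}$ acts by multiplication. We prove the stronger statement that
$$\Big|K_g(X_0)-\sum_hc_hK_{g+h}(X_0)\Big|\le\Delta\|K\|_{\mathcal L}\quad\text{almost surely},\tag{11}$$
with all $h_i\ge h_0$, uniformly in $K$ and in the quantities listed in the theorem. The theorem follows by setting $K=1$ and taking expectations and real parts.

We use induction on $k$, the case $k=0$ being trivial. Let $\|K\|_{\mathcal L}\le1$, and let $\tilde K$ be the weighted sum that approximates $P^{g_2}G_{\varphi_2}\cdots P^{g_k}G_{\varphi_k}K$ within $\Delta/2$. By (7), $\|G_{\varphi_1}\tilde K\|_{\mathcal B}$ is bounded by a constant that depends only on $p$, $k$ and the weights already chosen.

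Apply Lemma 2 and (8) to $G_{\varphi_1}\tilde K$, with a correspondingly small tolerance. After shrinking the neighborhood, we obtain weights $c'_h$ with
$$\sup_{\|y\|\le R}\Big|(G_{\varphi_1}\tilde K)(y)-\sum_hc'_hP^h(G_{\varphi_1}\tilde K)(y)\Big|\le\frac\Delta2 .$$
Multiplication by $G_{\varphi_1}$ and the operator $P^{g_1}$ are contractions in $L^\infty$ of the stationary law. Combining the two approximations proves (11). ∎

### A.4 Proof of Theorem 2

We first show that every root can be seen in the observations. Put $\ell_\varphi(u)=E\,\partial_uG_\varphi(V_0)$ for $u\in\mathcal H_\mu$.

**Lemma 3.** *If $\alpha\ne0$, there is a $\varphi\in\Phi$ for which $\ell_\varphi(\varepsilon_0)$ is not almost surely zero.*

*Proof.* Suppose not. Then every $\ell_\varphi$, $\varphi\in\Phi$, vanishes on the support of $V=V_0$. Take $u\ne0$ in this support and write $x=x_0$. Differentiating $\operatorname{Exp}_\mu v=\cos\|v\|\,\mu+\sin\|v\|\,v/\|v\|$ gives
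$$\partial_u\operatorname{Exp}_\mu(V)=a_0u-\langle u,x\rangle(a_1x+a_2\mu),$$
where
$$a_0=\frac{\sin\theta}\theta,\qquad a_1=\frac{a_0-\cos\theta}{\sin^2\theta},\qquad a_2=\frac{1-a_0\cos\theta}{\sin^2\theta}.$$
These coefficients, extended continuously to $\theta=0$, are positive and satisfy $a_1+a_2\cos\theta=a_0$.

Since $\ell_\varphi(u)=0$ for all $\varphi\in\Phi$, we have in $L^1(\nu)$
$$u\,E(a_0x)=E\{\langle u,x\rangle\,x\,(a_1x+a_2\mu)\}.$$
Taking $L^1$ norms yields $E\{a_0\langle|u|,x\rangle\}\le E\{a_0|\langle u,x\rangle|\}$. Hence, with $u_\pm$ the positive and negative parts of $u$, one of $\langle u_+,x\rangle$ and $\langle u_-,x\rangle$ vanishes almost surely.

Put $w=\langle u_+,\mu\rangle=\langle u_-,\mu\rangle$ and
$$H_\pm(v)=\langle u_\pm,v\rangle+w\|v\|\cot\|v\|.$$
Then $H_\pm(V)=\langle u_\pm,x\rangle/a_0$. By continuity, $H_\pm\ge0$ and $\min(H_+,H_-)=0$ on the support of $V$. If $w>0$, both functions are strictly concave. They are then both positive at the middle point in (6), which is impossible.

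So $w=0$. The variables $H_\pm(V)$ are now nonnegative and centered, hence zero. Thus $\langle u,V\rangle=0$ almost surely, which contradicts the choice of $u$. ∎

**Lemma 4.** *In any SAR model, only products of roots occur in the sequences (4). If $\alpha$ is non-resonant, each root occurs in at least one of them.*

*Proof.* By (8), $\gamma(h)=E\{WP^hG_\varphi(X_0)\}=F(A^h)$ for large $h$, where
$$F(B)=E\{WF_{G_\varphi,X_0}(B)\}.\tag{12}$$
This proves the first assertion. Since $T_B=T_0+O(\|B\|^2)$, the linear term of $F$ is $F_1(B)=E\{W\ell_\varphi((BX_0)_1)\}$.

Let $\alpha$ be non-resonant and take $\varphi$ from Lemma 3. The coefficient of $z_i^h$ in $\gamma(h)$ is then $E\{Wq(X_0)\}$, where $q(y)=\ell_\varphi((\Pi_iy)_1)$. We have
$$q(X_0)=z_iq(X_{-1})+(\Pi_i)_{11}\ell_\varphi(\varepsilon_0),\qquad(\Pi_i)_{11}=\frac{z_i^{p-1}}{\prod_{l\ne i}(z_i-z_l)}\ne0 .$$
The two summands are independent and centered, so $E|q(X_0)|^2>0$.

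Suppose that $E\{Wq(X_0)\}=0$ for every $W$ in (4). Take $K=Pq=z_iq\in\mathcal L$ and test functions in $\Phi$. Then $EK_g(X_0)=0$ whenever all gaps are positive. By (11), the same holds for all gaps.

Hence $q(X_0)$ is orthogonal to all polynomials in the bounded variables $\int\varphi'f_t\,d\nu$, where $t<0$ and $\varphi'\in\Phi$. These variables generate $\sigma(f_t:t<0)$. It follows that $z_iq(X_{-1})=E\{q(X_0)\mid X_{-1}\}=0$, a contradiction. ∎

To prove the theorem, let $z_1',\dots,z_p'$ be the roots of the second model. By Lemma 4, each $z_i$ is a product of nonzero roots $z_l'$. These therefore generate a multiplicative group of rank at least $p$, so the second model is non-resonant too.

By symmetry, each $z_l'$ is a product of the $z_i$. The two matrices of exponents are mutually inverse and have nonnegative integer entries. They are thus permutation matrices, and the coefficients agree.

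Both models belong to some $\Theta_j$. Their moments $M(g)$ agree for positive gaps, and by Theorem 3 they agree for all gaps. The cell probabilities of the $f_t$ are bounded and determine $f_t$, so the laws of $(f_t)$ agree. Now (2) identifies $\mu$, and (3) identifies the law of $\varepsilon_0$. ∎

### A.5 Proof of Theorem 4

*Sampling error.* The estimator uses $O(\log^2n)$ averages. Each summand is bounded by one and depends on a window of $O(\log n)$ observations. Let $\mathcal F_s=\sigma(\varepsilon_t,Z_t:t\le s)$.

If a window starts at $t>s$, then by (1) the conditional expectation of its summand given $\mathcal F_s$ is a $C\rho^{t-s}$-Lipschitz function of $X_s$. The innovations are bounded. The martingale increments of each sum are therefore $O(\log n)$ for $1\le s\le n$ and $O(\rho^{|s|})$ for $s\le0$. Azuma's inequality and the Borel–Cantelli lemma show that, almost surely for large $n$, all these averages satisfy
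$$|\hat\gamma_l(h)-\gamma_l(h)|\le n^{-1/2}\log^2n.\tag{13}$$
The same holds at $h=0$, for all $l\le\log n$.

*Feasibility of $\alpha$.* The functions (12) are uniformly bounded on a common neighborhood of $0$, so (9) holds uniformly in $l$. By (10), $Q_{m,\alpha}(\mathsf S)$ annihilates the terms of degree at most $m$. The absolute values of its coefficients sum to at most $2^{r_m}$. The residuals at $\beta=\alpha$ are thus at most
$$2^{r_m}(C^{m+1}+\log^2n)\,n^{-1/2}.$$
This is $o(\tau_n)$ uniformly over $r_m\le\log\log n$. Hence $\alpha$ is eventually feasible, and then $|\hat\alpha_p|\le|\alpha_p|$.

*Location of $\hat\alpha$.* Fix $m\ge1$ and $i$. By Lemma 4, choose $l$ such that $z_i$ occurs in $\gamma_l$, and let $a_\kappa$ be the coefficients of this sequence. Feasibility of $\hat\alpha$, (9) and (13) give, for large $n$,
$$\Big|\sum_{|\kappa|\le m}a_\kappa Q_{m,\hat\alpha}(z^\kappa)(z^\kappa)^h\Big|\le2\tau_n,\qquad h_m\le h<h_m+r_m .$$
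The Vandermonde matrix of the distinct numbers $z^\kappa$ does not depend on $n$. Inverting it gives
$$|Q_{m,\hat\alpha}(z_i)|=O(\tau_n|z_i|^{-h_m})=O(\tau_nn^{c/m}),\tag{14}$$
where $c$ does not depend on $m$.

Take $m>2c$, and let $\beta$ be a limit point of $\hat\alpha$. By (14), $z_i=z(\beta)^{\kappa_i}$ for some multi-indices $\kappa_i$. Non-resonance implies that the matrix with rows $\kappa_i$ is nonsingular. Its column sums $s_l$ are therefore at least one, and
$$|\alpha_p|=\prod_l|z_l(\beta)|^{s_l}\le\prod_l|z_l(\beta)|=|\beta_p|\le|\alpha_p| .$$
Since $0<|z_l(\beta)|<1$, all $s_l$ equal one. The matrix is a permutation matrix, so $\beta=\alpha$.

Thus $\hat\alpha\to\alpha$. Label the roots so that $z_i(\hat\alpha)\to z_i$. All factors of $Q_{m,\hat\alpha}(z_i)$ other than $z_i-z_i(\hat\alpha)$ stay away from zero. By (14), $\|\hat\alpha-\alpha\|=O(\tau_nn^{c/m})$. Since $m$ can be arbitrarily large, the theorem follows. ∎

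### A.6 Proofs of Theorem 5 and Corollary 1

Let the true model $\vartheta$ belong to $\Theta_{j_0}$. By Theorem 4 and (13), almost surely for large $n$ it lies in $\mathcal C_{n,j}$ for all $j\ge j_0$.

Fix such a $j$ and take any $\vartheta_n\in\mathcal C_{n,j}$. The coefficients of $\vartheta_n$ converge to $\alpha$. For test functions in $\Phi$, their moments with positive gaps converge to the true ones. By Theorem 3, so do their moments with arbitrary gaps. The joint laws of the cell probabilities therefore converge, and $\Lambda_j(\vartheta_n)\to\Lambda_j(\vartheta)$ on a fixed compact space.

It follows that the diameter of $\Lambda_j(\mathcal C_{n,j})$ tends to zero. Hence $\hat\jmath\to\infty$, and eventually $\hat\Lambda$ is within $1/\hat\jmath$ of $\Lambda_{\hat\jmath}(\vartheta)$. Martingale convergence in $L^1(\nu)$ also gives $b_j:=E\|x_0^{[j]}-x_0\|\to0$.

The estimator $\hat\mu$ exists by (2) and compactness of the sphere of step functions on $\mathcal P_{\hat\jmath}$. Since $d^2$ is Lipschitz, the estimated Fréchet function converges uniformly to the true one, and (2) gives $\hat\mu\to\mu$. The map $(\mu,x)\mapsto\operatorname{Log}_\mu x$ is uniformly continuous on $\mathcal S_+\times\mathcal S_+$. Together with $\hat\alpha\to\alpha$, this proves Theorem 5.

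For the corollary, let $\mathcal R(\xi)$ be the stationary risk of a fixed rule for predicting $x_0$. Let $\mathcal R^*$ be its infimum over rules based on $(Z_t)_{t<0}$. By martingale convergence, the infimum over rules based on the last $j$ cells of $\mathcal P_j$ decreases to $\mathcal R^*$. Uniformly over such rules at level $\hat\jmath$, the risk under $\hat\Lambda$ is eventually within $C(1/\hat\jmath+b_{\hat\jmath})$ of the true risk. Hence $\mathcal R(\hat\xi)\to\mathcal R^*$ almost surely.

Restart the series at time $\lfloor n/2\rfloor$ from an independent stationary state, keeping the later innovations. During the last $\log n$ periods and at time $n+1$, the two latent series differ by $O(\rho^{n/3})$. Their draws in these periods can be coupled to agree with probability tending to one. The restarted series is independent of $\hat\xi$, so
$$Ed^2(\hat x_{n+1},x_{n+1})=E\mathcal R(\hat\xi)+o(1)\to\mathcal R^*.$$
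Every rule based on $Z_1,\dots,Z_n$ has risk at least $\mathcal R^*$, which proves the corollary. ∎

### A.7 Proof of Theorem 6

Adding multiples of $\pi$ to $\omega_t$ does not change the observations. Such a change corresponds to a signed innovation law. We replace that law by a probability measure using moment matching, a technique of Lepski et al. (1999).

Let $\eta$ be uniform on $I$. Put $k=\lceil2\log n/\log\log n\rceil$ and $\tau=e^{-ak}$, with $a$ a large constant. Let $\lambda=(1-\tau)\delta_0+\tau\delta_\pi$, and let $\lambda_\alpha$ be its image under multiplication by $\alpha$.

The norm $\|\zeta\|_k=\int e^{k|w|}\,|\zeta|(dw)$ is submultiplicative under convolution, and $\|\lambda-\delta_0\|_k\le2\tau e^{k\pi}$. For large $a$, Neumann series therefore define convolution inverses of $\lambda$ and $\lambda_\alpha$. The signed measure
$$\eta^*=\eta*\lambda*\lambda_\alpha^{-1}$$
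has mass one and satisfies $\|\eta^*-\eta\|_k\le C^k\tau$, with $C$ independent of $a$.

Let $p_i$ be the orthonormal Legendre polynomials for $\eta$. They satisfy $|p_i(w)|\le C^ke^{k|w|}$ for $i\le k$ and $w\in\mathbb R$. Define $\eta'$ by
$$\frac{d\eta'}{d\eta}=1+\sum_{i=1}^kp_i\int p_i\,d(\eta^*-\eta).$$
For large $a$ this density lies in $[1/2,3/2]$, and $\eta'$ has the same first $k$ moments as $\eta^*$. The means of $\eta'$ and $\eta$ differ by $(1-\alpha)\pi\tau$. The corresponding Fréchet means are thus at distance $\pi\tau$.

Let $P,P',P^*$ be the transition operators of the angle for $\eta,\eta',\eta^*$, acting on bounded functions on $\mathbb R$. Put $JK(\omega)=\int K(\omega+w)\lambda^{-1}(dw)$. Then $P^*J=JP$, $J1=1$ and $\|J\|\le2$. The binomial probabilities $b_y(\omega)$ of the counts $y=0,\dots,N$ are $\pi$-periodic, so multiplication by them commutes with $J$.

Let $\mathcal E$ be an event for the counts $y_1,\dots,y_{2n}$ that depends only on the last $n$. Let $K(\omega)$ and $K'(\omega)$ be its probabilities under $\eta$ and $\eta'$, given $\omega_0=\omega$. Thus $K=\sum_{y\in\mathcal E}Pb_{y_1}\cdots Pb_{y_{2n}}1$. Moving $J$ through these products one factor at a time gives
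$$K'-JK=\sum_{t=1}^{2n}\ \sum_{y_1,\dots,y_{t-1}}P'b_{y_1}\cdots P'b_{y_{t-1}}(P'-P^*)JK_{y_1,\dots,y_{t-1}}.$$
Here $K_{y_1,\dots,y_{t-1}}(\omega)$ is the probability of $\mathcal E$ under $\eta$, given the earlier counts and $\omega_t=\omega$.

This last function is a trigonometric sum with values in $[0,1]$ and frequencies at most $\sigma=2N/(1-|\alpha|)$. By Bernstein's inequality, its $r$th derivative is bounded by $\sigma^r$. Taylor's theorem and the matching moments give
$$\|(P'-P^*)JK_{y_1,\dots,y_{t-1}}\|_\infty\le\frac{2\sigma^{k+1}}{(k+1)!}\int|w|^{k+1}\,|\eta'-\eta^*|(dw)\le\frac{C^k}{k!}.$$
Since $P'$ is a Markov operator and the $b_y$ are nonnegative with sum one,
$$\|K'-JK\|_\infty\le2nC^k/k!\to0 .$$

The frequencies of $K$ are at most $\sigma|\alpha|^n$, and $\lambda^{-1}$ has a bounded absolute first moment. On $[0,\pi/2]$, the function $JK$ is therefore within $O(|\alpha|^n)$ of the stationary probability of $\mathcal E$ under $\eta$. All bounds are uniform in $\mathcal E$.

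The total variation distance between the two laws of $n$ consecutive counts thus tends to zero. Under one of them, any estimator errs by at least $\pi\tau/2$ with probability at least $1/2-o(1)$. ∎

### A.8 Proof of Theorem 7

Reduce the order so that $\alpha_p\ne0$, which makes $A$ invertible. Take polynomial test functions whose degrees sum to $r$. The moments of the latent distributions are
$$M(g)=\int E\prod_{i=1}^k\varphi_i\{w_i+V_{t_i}(w_i)\}\ \mu_\oplus(dw_1)\cdots\mu_\oplus(dw_k).$$
For almost every $(w_1,\dots,w_k)$, the sequence $(X_t(w_1),\dots,X_t(w_k))$ is a finite-dimensional autoregression with matrix $A\otimes I$. Its transition operator preserves the polynomials of degree at most $i$. On their leading parts it acts by composition with $A\otimes I$.

By the Cayley–Hamilton theorem, its restriction to polynomials of degree at most $r$ is annihilated by
$$Q(s)=\prod_{i=0}^r\det(sI-A^{\otimes i}),\qquad Q(0)\ne0 .$$
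Consequently, $M$ satisfies the linear recursion $Q(\mathsf S)M=0$ in each gap $g_i\ge0$.

Two models, with polynomials $Q$ and $Q'$, both satisfy the recursion given by $QQ'$. Its constant term is nonzero, so it expresses the value at $g_i=0$ through values at positive $g_i$. Treating one gap at a time, equality of the observable moments implies equality of all moments. The latent distributions are supported in a fixed compact set, so these moments determine their joint law. ∎
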